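\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{xspace,amsmath,amssymb,amsthm}
\usepackage{algorithmicx,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\FVS}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\VC}{\textsc{Vertex Cover}\xspace}
\newcommand{\fvs}{\mathrm{fvs}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Linear-time Kernelization for Feedback Vertex Set\\ by Greedy Cycle Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short and elementary proof of Iwata's theorem that \FVS has a kernel with at most $2k^2+k$ vertices and $4k^2$ edges that is computable in $O(k^4m)$ time.
The original proof rests on the persistency of a half-integral relaxation and on a specialized augmenting-path algorithm for solving it.
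We need neither of them, nor Gallai's theorem, on which the earlier quadratic kernel rests.

Our kernel sets aside the vertices whose degree exceeds a threshold, packs cycles greedily in the rest of the graph, and computes a bipartite matching that tells which edges can be deleted.
An averaging argument shows that some threshold works.
The only result we use without proof is the augmenting-path method for bipartite matching.
\end{abstract}

\section{Introduction}

\subsection{Kernels for Feedback Vertex Set}

An instance of \FVS consists of an undirected graph $G$ and an integer $k$, and asks whether at most $k$ vertices suffice to meet all the cycles of $G$.
A \emph{kernel} is a polynomial-time algorithm that turns an instance into an equivalent one whose size is bounded in terms of $k$.
It is a \emph{linear-time kernel} if it takes $k^{O(1)}m$ time on graphs with $m$ edges.
Running a linear-time polynomial-size kernel before any FPT algorithm makes the total time linear in $m$, at the price of a factor polynomial in $k$.

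Burrage~et~al.~\cite{Burrage} obtained a kernel of size $O(k^{11})$, and Bodlaender and van Dijk~\cite{BD} lowered the size to $O(k^3)$.
Thomass\'e~\cite{Thomasse} reached $4k^2$ vertices by combining Gallai's $A$-path theorem with a matching argument; this is also the route of the textbook proof~\cite[Section~9.1]{Book}.
The exponent of the total size cannot be lowered unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$~\cite{DM}.
Iwata~\cite{Iwata} improved the constant and gave the first linear-time polynomial-size kernel.
Writing $\fvs(G)$ for the minimum size of a feedback vertex set, we can state his main result as follows.

\begin{theorem}[Iwata~\cite{Iwata}]\label{thm:main}
Given a graph $G$ with $m$ edges and an integer $k\geq 1$, one can compute in $O(k^4m)$ time an integer $k'\leq k$ and a graph $G'$ with at most $2k^2+k$ vertices and at most $4k^2$ edges such that $\fvs(G)\leq k$ if and only if $\fvs(G')\leq k'$.
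\end{theorem}

A recent preprint~\cite{Subquadratic} reaches $\widetilde{O}(k^{5/3})$ vertices and $O(k^2)$ edges in polynomial time, allowing $k'$ to exceed $k$.
That statement is incomparable with Theorem~\ref{thm:main}.

\subsection{Our Contribution}

We give a new proof of Theorem~\ref{thm:main}.
The proof in~\cite{Iwata} lowers the degree of a vertex $s$ to $2k$ by using an optimal solution of a half-integral LP relaxation rooted at $s$.
This step is safe by a persistency theorem imported from the theory of $k$-submodular relaxations~\cite{Wahlstrom,IWY}.
The LP is solved by a dedicated algorithm that augments half-integral cycle packings and extracts a dual solution; Iwata, Yamaguchi, and Yoshida~\cite{IYY} later extended this approach to many other problems.
Lastly, a potential function on colored double edges bounds the number of iterations.

We avoid all three ingredients by not insisting on degree $2k$.
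Our proof consists of the following observations.
\begin{enumerate}
  \item Given \emph{any} feedback vertex set $Z$ that avoids $s$, a bipartite matching between the edges at $s$ and $Z$ selects the edges at $s$ that we need to keep (Lemma~\ref{lem:safe}).
  \item Suppose that $Z$ consists of a set $D$ and all the vertices, except $s$, of a greedy packing of cycles in $G-D$.
  Then, for every feedback vertex set $S$ that avoids $s$, we keep at most
  \[
    2|S|+2|S\setminus D|+|D\setminus S|
  \]
  edges, however large $Z$ is (Lemma~\ref{lem:greedy}).
  We may think of $D$ as a guess for $S$: when $|S|=k$, the empty guess gives $4k$ and the perfect guess gives $2k$.
  \item If $m>4k^2$ and $s$ has the maximum degree, the vertices whose degree is above a suitable threshold form a guess good enough to delete an edge (Lemma~\ref{lem:threshold}).
\end{enumerate}
To bound the running time, we simply charge the work to the deleted edges.
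The same charging shows that the algorithm also runs in $O(k^2m+k^6)$ time.
We note that the $O(km)$-time LP solver of~\cite{Iwata}, which has uses beyond kernelization, is bypassed here and not reproved.

\subsection{Relation to Crown Reductions}

The first observation is a variant of Thomass\'e's expansion rule~\cite{Thomasse}, and we prove it by his exchange argument.
He inserts double edges at $s$, whereas we keep the matched edges.
A greedy packing followed by a bipartite matching is the pattern of the crown reduction for \VC by Chor, Fellows, and Juedes~\cite{CFJ}.
Auxiliary feedback vertex sets that avoid a given vertex appear in~\cite{BD}, where they come from an approximation algorithm.
The basic reductions and the degree counting in Section~\ref{sec:pre} are standard, and the outer loop of our algorithm is modeled on that of~\cite{Iwata}.
To the best of our knowledge, the second and third observations are new.

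\subsection{Organization}

Section~\ref{sec:pre} fixes the notation and recalls the standard tools.
Section~\ref{sec:reduction} presents the reduction rule for a given set $Z$, and Section~\ref{sec:greedy} shows how to choose $Z$.
Section~\ref{sec:linear} assembles the kernel and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}

Graphs are undirected and are given by their lists of edges.
Self-loops and parallel edges are allowed, and they form cycles of length one and two, respectively.
For a graph $G=(V,E)$, let $n=|V|$ and $m=|E|$.
When $G$ has no self-loops, $\delta(v)$ is the set of edges at $v$, $d(v)=|\delta(v)|$ is the degree of $v$, and $\Delta$ is the maximum degree.
For $U\subseteq V$, we put $d(U)=\sum_{v\in U}d(v)$.
A \emph{feedback vertex set} is a set $S\subseteq V$ that meets every cycle; in other words, $G-S$ is a forest.

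\subsection{Basic Reductions}

The following well-known rules do not change the answer to an instance $(G,k)$.
\begin{enumerate}
  \item Delete a vertex that has a self-loop, and subtract one from $k$.
  \item Delete a vertex that has no self-loop and has degree at most one.
  \item If $v$ has no self-loop and has exactly two edges $uv$ and $vw$, delete $v$ and add an edge $uw$ (a self-loop when $u=w$).
\end{enumerate}
They increase neither $m$ nor $k$, and with a queue of candidate vertices we can apply them exhaustively in $O(m)$ time.
The result is a \emph{reduced} graph, that is, one without self-loops in which all the degrees are at least three.

\begin{lemma}\label{lem:count}
Let $S$ be a feedback vertex set of a reduced graph, and suppose that $F=V\setminus S$ is nonempty. Then
\[
  2|F|\;\leq\; m\;\leq\; 2d(S)-\sum_{v\in F}(d(v)-3)-3 .
\]
In particular, a nonempty reduced graph $G$ with $\fvs(G)\leq k$ satisfies $n\leq m/2+k$ and $m\leq 2k\Delta$.
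\end{lemma}
\begin{proof}
At most $|F|-1$ edges have both ends in $F$.
Hence $3|F|\leq d(F)\leq m+|F|$, which gives the left inequality.
For the same reason, $m\leq d(S)+|F|-1$.
Multiplying this by three and subtracting $2m=d(S)+d(F)$, we get the right inequality.
For the last claim, take a minimum feedback vertex set as $S$; it is not all of $V$ because there are no self-loops.
\end{proof}

\subsection{Bipartite Matching}\label{sec:matching}

Given a matching in a bipartite graph, one search for an augmenting path, which takes linear time, either yields a larger matching or shows that the given one is maximum (see, e.g.,~\cite[Chapter~16]{Schrijver}).
Thus, with at most $q+1$ searches, we can find a maximum matching or learn that its size exceeds $q$.

\section{Simple Degree Reduction}\label{sec:reduction}

Throughout this section, $G$ is a graph without self-loops, $s$ is a vertex, and $Z$ is a feedback vertex set with $s\notin Z$.
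A \emph{$Z$-path} is a path from $s$ to a vertex of $Z$ that has no inner vertex in $Z$.
We say that $e\in\delta(s)$ \emph{reaches} $z\in Z$ if some $Z$-path begins with $e$ and ends at $z$.

\begin{definition}
A \emph{$Z$-fan} is a set of $Z$-paths with distinct first edges such that at most two of the paths end at each vertex of $Z$.
It is \emph{maximum} if it has as many paths as possible.
\end{definition}

For $e=sv\in\delta(s)$, let $T_e$ be the vertex set of the component of $G-Z-s$ that contains $v$, or the empty set if $v\in Z$.
Since $G-Z$ is a forest, the sets $T_e$ are pairwise disjoint, and each nonempty $T_e$ induces a tree that is joined to $s$ by the edge $e$ only.
A $Z$-path that begins with $e$ has its inner vertices in $T_e$.
Therefore, the paths of a $Z$-fan are internally disjoint.

Finding a maximum $Z$-fan amounts to finding a maximum matching between $\delta(s)$ and two copies of $Z$, where $e$ is adjacent to both copies of each vertex that it reaches.
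The edge $e$ reaches $z$ exactly when $z$ is an end of $e$ or has a neighbor in $T_e$.
As the sets $T_e$ are disjoint, this bipartite graph has size $O(m)$ and can be built in $O(m)$ time.

Our only new rule, the \emph{fan reduction}, takes a maximum $Z$-fan and deletes all the edges of $\delta(s)$ that it does not use.

\begin{lemma}[cf.\ Thomass\'e~\cite{Thomasse}]\label{lem:safe}
If $G'$ is obtained from $G$ by the fan reduction, then $\fvs(G')=\fvs(G)$.
\end{lemma}
\begin{proof}
Let $\cP$ be the maximum $Z$-fan, and let $B\subseteq\delta(s)$ and $X\subseteq Z$ be the smallest sets such that
\begin{itemize}
  \item $B$ contains every deleted edge;
  \item $X$ contains every vertex reached by an edge of $B$; and
  \item $B$ contains the first edge of every path of $\cP$ that ends in $X$.
\end{itemize}
Put $W=\bigcup_{e\in B}T_e$.

We claim that two paths of $\cP$ end at each $x\in X$.
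By the definition of $X$, there is a sequence $e_0,z_0,\ldots,e_l,z_l=x$ without repetitions in which $e_0$ is unused by $\cP$, each $e_i$ reaches $z_i$, and for $i\geq 1$, a path of $\cP$ begins with $e_i$ and ends at $z_{i-1}$.
If fewer than two paths ended at $x$, then routing each $e_i$ to $z_i$ would give a larger $Z$-fan.
This proves the claim.
The two paths that end at $x$ form a cycle.
Hence $G'$ has $|X|$ cycles inside $W\cup X\cup\{s\}$, any two of which share only $s$.

Since $G'$ is a subgraph of $G$, we have $\fvs(G')\leq\fvs(G)$.
Conversely, let $S$ be a feedback vertex set of $G'$.
If $s\in S$, then $G-S=G'-S$ and we are done.
Otherwise, the above cycles show that $|S\cap(W\cup X)|\geq|X|$, so the set $S^*=(S\setminus W)\cup X$ has size at most $|S|$.
Consider a cycle $C$ of $G-X$.
Each $e\in B$ either has an end in $X$, or is the only edge of $G-X$ that leaves the tree $T_e$.
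Thus $C$ contains no edge of $B$ and no vertex of $W$.
It is therefore a cycle of $G'$, and it meets $S\setminus W$.
Hence $S^*$ is a feedback vertex set of $G$.
\end{proof}

\section{Greedy Computation of a Set with Small Fans}\label{sec:greedy}

We now look for a set $Z$ for which all the $Z$-fans are small.
For $D\subseteq V\setminus\{s\}$, the procedure $\textsc{Greedy}(D)$ works as follows.
\begin{quote}
Start with $Z=D$. As long as $G-Z$ has a cycle, pick an arbitrary one and add all its vertices other than $s$ to $Z$.
\end{quote}
In a graph without self-loops, this returns a feedback vertex set $Z$ with $s\notin Z$.
Each search for a cycle takes $O(m)$ time.
The set $Z$ may be huge, but the next proof shows that it meets only a few of the trees left by a solution.

\begin{lemma}\label{lem:greedy}
Let $G$ be a graph without self-loops, and let $S$ be a feedback vertex set with $s\notin S$.
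Then $\textsc{Greedy}(D)$ picks at most $|S|$ cycles, and for its output $Z$, every $Z$-fan has at most $2|S|+2|S\setminus D|+|D\setminus S|$ paths.
\end{lemma}
\begin{proof}
Let $C_1,\ldots,C_p$ be the picked cycles, and let $j_i\geq 1$ be the number of vertices of $S$ on $C_i$.
The cycles avoid $D$ and share no vertex other than $s$, so $p\leq\sum_i j_i\leq|S\setminus D|$.
Deleting $S$ and $s$ breaks $C_i$ into at most $j_i+1\leq 2j_i$ paths.
Consequently, $Z$ meets at most $2|S\setminus D|+|D\setminus S|$ components of $G-S-s$.

Now take a $Z$-fan.
Every vertex other than $s$ lies on at most two of its paths, so at most $2|S|$ paths meet $S$.
The remaining paths lie in the forest $G-S$ and leave $s$ by distinct edges.
Their last vertices, which belong to $Z$, therefore lie in distinct components of $G-S-s$.
Adding the two counts gives the bound.
\end{proof}

It remains to choose $D$.
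By Lemma~\ref{lem:count}, if a graph has many edges compared with its maximum degree, the vertices of $S$ tend to have large degree and the others tend to have small degree.
This suggests the sets
\[
  D_t=\{v\in V\setminus\{s\}\mid d(v)>t\}\quad(t\in I),
  \qquad\text{where}\qquad
  I=\begin{cases}
    \{\Delta\} & \text{if }\Delta>4k,\\
    \{t\in\mathbb{Z}\mid 3\leq t<\Delta\} & \text{if }\Delta\leq 4k.
  \end{cases}
\]

\begin{lemma}\label{lem:threshold}
Let $G$ be a reduced graph with $m>4k^2$, and let $S$ be a feedback vertex set with $|S|\leq k$ and $s\notin S$.
Then some $t\in I$ satisfies
\[
  2|S|+2|S\setminus D_t|+|D_t\setminus S|\leq\min\{4k,\Delta-1\}.
\]
\end{lemma}
\begin{proof}
If $\Delta>4k$, then $D_\Delta=\emptyset$ and the left-hand side is $4|S|\leq 4k\leq\Delta-1$.

Suppose that $\Delta\leq 4k$, and put $c=\Delta-2k$ and $b_t=2|S\setminus D_t|+|D_t\setminus S|$.
It suffices to find $t\in I$ with $b_t<c$.
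A vertex $v\in S$ is outside $D_t$ for exactly $\Delta-d(v)$ values of $t\in I$, and a vertex $v\notin S$ is inside $D_t$ for at most $d(v)-3$ values.
Hence, by Lemma~\ref{lem:count},
\[
  \sum_{t\in I}b_t\;\leq\;2k\Delta-2d(S)+\sum_{v\notin S}(d(v)-3)\;\leq\;2k\Delta-m-3\;<\;2k\Delta-4k^2-3 .
\]
Since $2k=\Delta-c$, and since $c^2-3c+3>0$ for every real $c$, the last expression is
\[
  c(\Delta-c)-3\;=\;c(\Delta-3)-(c^2-3c+3)\;<\;c(\Delta-3)\;=\;c|I|.
\]
Thus $\sum_{t\in I}(b_t-c)<0$, and this sum must have a negative term.
\end{proof}

\section{Linear-time Quadratic-size Kernel}\label{sec:linear}

Our kernel is shown in Algorithm~\ref{alg:kernel}.
While the graph is too large, it takes a vertex $s$ of maximum degree and tries the thresholds in $I$ one by one.
As soon as one of them yields a small maximum fan, it applies the fan reduction.
If none does, it deletes $s$.
Returning NO stands for returning a triangle with $k'=0$, which is within the size bounds of Theorem~\ref{thm:main}.

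\begin{algorithm}[t]
\caption{Kernelization by greedy cycle packing}
\label{alg:kernel}
\begin{algorithmic}[1]
\Procedure{Kernel}{$G,k$}
  \While{true}
    \State Exhaust the basic reductions\label{line:start}
    \If{$k<0$ or $n>m/2+k$} \Return NO\label{line:no1}
    \EndIf
    \If{$m\leq 4k^2$} \Return $(G,k)$\label{line:out}
    \EndIf
    \If{$m>2k\Delta$} \Return NO\label{line:no2}
    \EndIf
    \State Let $s$ be a vertex of degree $\Delta$\label{line:pick}
    \For{$t\in I$}
      \State $Z\gets\textsc{Greedy}(D_t)$; abandon this $t$ once $k+1$ cycles are picked
      \State $\cP\gets$ a maximum $Z$-fan; abandon this $t$ once $4k+1$ paths are found
      \If{$|\cP|<\Delta$} apply the fan reduction with $\cP$ and \textbf{go to} line~\ref{line:start}\label{line:fan}
      \EndIf
    \EndFor
    \State Delete $s$ and subtract one from $k$\label{line:delete}
  \EndWhile
\EndProcedure
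\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the correctness.
The answers at lines~\ref{line:no1} and~\ref{line:no2} are right by Lemma~\ref{lem:count}, and line~\ref{line:fan} is safe by Lemma~\ref{lem:safe}.
If some feedback vertex set of size at most $k$ avoids $s$, then by Lemma~\ref{lem:greedy}, the threshold given by Lemma~\ref{lem:threshold} is not abandoned and yields $|\cP|<\Delta$.
So when line~\ref{line:delete} is reached, every feedback vertex set of size at most $k$ contains $s$, and this line is safe as well.
The parameter never grows, and a graph returned at line~\ref{line:out} has $m\leq 4k^2$ and $n\leq m/2+k\leq 2k^2+k$.

We turn to the running time.
Let $m_0$ and $k_0$ be the input values of $m$ and $k$.
The first execution of lines~\ref{line:start}--\ref{line:no2} takes $O(m_0)$ time.
Consider an iteration that reaches line~\ref{line:pick}, and let $m$, $k$, and $\Delta$ be the values at that point.
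We have $0<m\leq 2k\Delta$, and so $k\geq 1$.
There are at most $4k$ thresholds.
Each needs at most $k+1$ searches for a cycle and at most $4k+1$ searches for an augmenting path (Section~\ref{sec:matching}), and thus $O(km)$ time.
Hence the rest of the iteration, together with the next execution of lines~\ref{line:start}--\ref{line:no2}, takes $O(k^2m)$ time.

Whether the iteration ends at line~\ref{line:fan} or at line~\ref{line:delete}, it deletes some number $r\geq 1$ of the $\Delta$ edges at $s$ and keeps at most $4k$ of them.
Therefore,
\[
  m\;\leq\;2k\Delta\;\leq\;2k(4k+r)\;\leq\;10k^2r,
\]
and the time spent is $O(k_0^4\,r)$.
No step increases the number of edges, so the values of $r$ sum to at most $m_0$.
The total time is $O(k_0^4m_0)$.
\end{proof}

We finally justify the second time bound mentioned in the introduction.
An iteration with $\Delta>8k$ tries only one threshold and has $r\geq\Delta/2\geq m/(4k)$, so it takes $O(km)=O(k^2r)$ time.
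At the first iteration with $\Delta\leq 8k$, we have $m\leq 16k^2$, and by the above proof all the remaining work takes $O(k^6)$ time.
Hence Algorithm~\ref{alg:kernel} also runs in $O(k_0^2m_0+k_0^6)$ time.

\end{document}
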